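# A short proof that weak inverse mean curvature flow on an asymptotically hyperbolic manifold is eventually smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Zhu proved that weak inverse mean curvature flow in an asymptotically hyperbolic 3-manifold is smooth after a finite time. We prove this by one reflection argument and one pointwise maximum principle, applied to the elliptic regularization from which the weak flow is constructed. The proof works in every dimension at least three, under weaker decay, and with no assumption on the scalar curvature or on the connectedness of the initial surface.

## 1. Introduction

Following Huisken and Ilmanen [HI1], a locally Lipschitz function $u$ is a *weak solution* of inverse mean curvature flow (IMCF),

$$\operatorname{div}\frac{Du}{|Du|}=|Du|,\tag{1}$$

if for every compactly supported Lipschitz function $\zeta$,

$$\int\big(|D(u+\zeta)|-|Du|+\zeta|Du|\big)\ge0.\tag{2}$$

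The weak flow of a compact initial hypersurface is $\Sigma_t=\partial\{u<t\}$. Here $u$ is the weak solution outside the hypersurface that vanishes on it and is *proper*, meaning that $u\to\infty$ at infinity.

Let $\bar g=dr^2+\sinh^2r\,g_{\mathbb S^n}$ be the hyperbolic metric on $\mathbb R^{n+1}$, where $n\ge2$.

**Theorem.** *Let $g$ be a smooth metric on $\{r>r_0\}$ such that, for some $\tau>0$,*

$$\sum_{j=0}^2|\bar D^j(g-\bar g)|_{\bar g}=O(r^{-1-\tau}).\tag{3}$$

*Let $u$ be a weak solution on $\{r>r_0\}$ with $u\to\infty$ as $r\to\infty$. Then there are $R,c>0$ such that $u$ is smooth and $\partial_ru\ge c$ on $\{r>R\}$. In particular, for large $t$ its level sets there are smooth radial graphs that form a classical IMCF.*

The main theorem of Shi and Zhu [SZ, Theorem 1.1] is a special case. It assumes that $n=2$, that $g-\bar g=O(e^{-3r})$ with three derivatives, that the scalar curvature is $-6+O(e^{-\alpha r})$ with $\alpha>3$, and that the initial surface is connected and $C^2$. In their setting $u$ is bounded on the compact part of the manifold, so all late slices lie in $\{r>R\}$.

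### Previous results

Eventual smoothness was proved in Euclidean space by Huisken and Ilmanen [HI2]. Their method is to smooth a star-shaped slice by mean curvature flow, restart a classical IMCF, bound its mean curvature from below, and identify a limit of these flows with the weak flow. Their results were extended to Schwarzschild and Kottler spaces by Li and Wei [LW], and to asymptotically flat manifolds by Harvie and Wang [HW].

Shi and Zhu use the same restarting scheme. To obtain and preserve star-shapedness they use Geroch monotonicity of the Hawking mass, Heidusch's curvature estimate [He], the Marques–Neves solution of the Willmore conjecture, and the De Lellis–Müller theorem on nearly umbilical surfaces.

In exact hyperbolic space, Harvie [Ha] obtained star-shapedness more simply, by the reflection method of Chow and Gulliver [CG]; see also [BEM]. He then deduced smoothness in dimensions 3 to 7 from [LW]. That argument needs exact symmetries. I know of no proof other than [SZ] for general asymptotically hyperbolic ends.

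### What is new

We use none of the four results just listed, and we do not restart the flow. Two short arguments replace them.

1. We reflect only after passing to a limit at infinity, where the metric is exactly hyperbolic. The level sets of the limit are then horospheres (Lemma 2).
2. We bound the mean curvature from below directly on the $\varepsilon$-regularized solutions (Lemma 4). A cutoff that depends on the regularized solution itself has tangential gradient $O(\varepsilon)$, while $H\ge\varepsilon$ automatically. This makes a pointwise maximum principle possible, with no bound on the second fundamental form.

To my knowledge, the theorem itself is also new for asymptotically hyperbolic ends of dimension greater than three.

Some ideas are borrowed. Heidusch [He] proved upper curvature bounds on the regularized solutions. Xu [X1] combined blow-up, a Liouville theorem and estimates on regularized solutions in an obstacle problem. Pairing $1/H$ with an angle function comes from [HI2].

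## 2. Standard facts

Besides textbook interior estimates for uniformly elliptic and parabolic equations, we use three facts from the basic theory.

A *subsolution* satisfies (2) for $\zeta\le0$, and a *supersolution* satisfies it for $\zeta\ge0$. By integration by parts, a smooth function with nonzero gradient is a subsolution if "$\ge$" holds in (1), and a supersolution if "$\le$" holds.

**(A) Comparison.** *Let $\Omega$ be an open subset of a complete, connected, noncompact manifold. Let $v$ be a subsolution and $u$ a supersolution in $\Omega$, both continuous on $\overline\Omega$, with $v\le u$ on $\partial\Omega$. If $\{u<\min(v,t)\}$ is bounded for every $t$, then $v\le u$.*

This is [HI1, Theorem 2.2(i)], whose proof uses only the one-sided inequalities. Apply it to $u+s$ with $s>0$ and to $\min(v,t)$, which is again a subsolution [X2, §2].

**(B) Elliptic regularization** [HI1, Theorem 3.1, Lemmas 3.4 and 3.5]. *Let $M$ be complete, connected and noncompact, with bounded curvature and positive injectivity radius. Suppose that outside a compact set it carries a smooth proper subsolution with nonzero gradient. Let $E\neq\emptyset$ be a bounded smooth open set. Then there is a proper weak solution $v$ outside $E$ with $v=0$ on $\partial E$. It is the locally uniform limit of smooth solutions $v^\varepsilon$ of*

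$$\operatorname{div}\frac{Dv^\varepsilon}{\sqrt{|Dv^\varepsilon|^2+\varepsilon^2}}=\sqrt{|Dv^\varepsilon|^2+\varepsilon^2},\tag{4}$$

*defined on domains exhausting $M\setminus\overline E$, along a sequence $\varepsilon\to0$. At distance at least $1$ from the boundary of its domain, $|Dv^\varepsilon|$ is bounded by a constant depending only on $M$.*

**(C) Convergence of normals.** *Let $g_k$ be smooth metrics on a closed ball $\overline B\subset\mathbb R^m$ that converge in $C^1$ to a smooth metric. Let $F_k\to F$ in $L^1(B)$, where all these sets have smooth boundary in $B$. Suppose that, for a fixed $\Lambda$,*

$$\operatorname{Per}_{g_k}(F_k;B)\le\operatorname{Per}_{g_k}(F';B)+\Lambda\operatorname{vol}_{g_k}(F_k\triangle F')\quad\text{whenever }F_k\triangle F'\Subset B.\tag{5}$$

*If $p\in B$ lies on $\partial F$ and on every $\partial F_k$, then the outer unit normals of $F_k$ at $p$ converge to that of $F$.*

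This is a standard form of De Giorgi's regularity theorem. See [M, Theorem 26.6], and [S, Theorem 9.5] for variable coefficients. The Shi–Zhu theorem needs only $m=4$, where (C) also follows from the $C^{1,\alpha}$ estimate in [HI1, Theorem 1.3].

## 3. The approximating flows

Increase $r_0$ and modify $g$ inside, so that $g$ is a complete metric on $\mathbb R^{n+1}$ and $u$ is a weak solution near $\{r\ge r_0\}$. By (3), the curvature of $g$ is bounded and its injectivity radius is positive. Moreover, as $r\to\infty$,

$$|Dr|\to1,\qquad D^2r=g-dr^2+o(1),\qquad D^3r=O(1).\tag{6}$$

Constants $C$ and $c$ below never depend on the index $i$.

**Lemma 1.** *There are constants $r_1,\Lambda,C$ such that, for each integer $i>r_1$, equation (4) with some $\varepsilon_i\in(0,1/i]$ has a smooth solution $u_i$ on $\Omega_i=\{r_1<r<i\}$ satisfying*

$$|u_i-u|\le 2/i,\qquad |u_i-nr|\le C,\qquad \sqrt{|Du_i|^2+\varepsilon_i^2}\le\Lambda.$$

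*Proof.* The coordinate spheres have mean curvature $n+O(r^{-1-\tau})$. The functions $\varphi_\pm=nr\mp r^{-\tau/2}$ satisfy

$$|D\varphi_\pm|=n\pm\tfrac\tau2r^{-1-\tau/2}+O(r^{-1-\tau}).$$

So, after increasing $r_0$, the function $\varphi_+$ is a supersolution and $\varphi_-$ is a subsolution on $\{r\ge r_0\}$. By (A), $\varphi_--C\le u\le\varphi_++C$. Thus $u-nr$ is bounded.

Fix $T>\max_{\{r=r_0\}}u$. Choose a smooth open set $E$ with

$$\{r\le r_0\}\cup\{u\le T\}\ \subset\ E\ \Subset\ \{r\le r_0\}\cup\{u<T+1/i\},$$

and let $v$ be given by (B). Since $T\le u\le T+1/i$ on $\partial E$, (A) gives $T+v\le u\le T+v+1/i$ outside $E$.

The sets $E$ lie in a compact set independent of $i$. Choose $r_1$ so that $\{r>r_1\}$ has distance at least $1$ from this set, and take $u_i=T+v^\varepsilon$ with $\varepsilon$ small. ∎

On $\Omega_i\times\mathbb R$ with the metric $g+dz^2$, put

$$U_i=u_i-\varepsilon_iz,\qquad H_i=|DU_i|,\qquad \nu_i=DU_i/H_i.$$

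Equation (4) says that $\operatorname{div}\nu_i=H_i$. Hence, as in [HI1], the level sets $\{U_i=t\}$ form a smooth IMCF with normal $\nu_i$ and mean curvature $H_i$. Both are independent of $z$, and

$$\varepsilon_i\le H_i\le\Lambda.\tag{7}$$

## 4. The normal is almost radial

Use the half-space model $\mathbb H^{n+1}=\{X=(x,y):y>0\}$ and put $b=-\log y$. Then $|Db|=1$ and $\operatorname{div}Db=n$.

**Lemma 2.** *If $v$ is a weak solution on $\mathbb H^{n+1}$ and $|v-nb|\le C$, then $v=V(b)$ with $V$ strictly increasing.*

*Proof.* Let $I$ be the inversion in a Euclidean sphere of radius $\rho$ centred at $P\in\{y=0\}$. It is a hyperbolic isometry, and

$$b(IX)=b(X)+2\log\frac{|X-P|}{\rho}.$$

The weak solutions $v$ and $v\circ I$ agree on the boundary of $\Omega=\{|X-P|>\rho\}$ in $\mathbb H^{n+1}$. At a point of $\Omega$ where $v\circ I<\min(v,t)$, we have

$$nb+2n\log\frac{|X-P|}{\rho}-C<\min(nb+C,\ t).$$

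This bounds both $|X-P|$ and $b$ from above, so such points form a bounded subset of $\mathbb H^{n+1}$. By (A), $v\le v\circ I$ in $\Omega$.

Now let $b(X)<b(X')$. Take $P$ to be the point where the Euclidean line through $X$ and $X'$ meets $\{y=0\}$, and take $\rho^2=|X-P|\,|X'-P|$. Then $X\in\Omega$ and $IX=X'$, so $v(X)\le v(X')$. By continuity, $v=V(b)$ with $V$ nondecreasing.

Suppose that $V(a)=V(a')$ with $a<a'$. The function $V(s)-s$ is smaller at $a'$ than at $a$, and it tends to $\infty$ as $s\to\infty$. So it has a local minimum at some $s_0>a$. Choose $X_0$ with $b(X_0)=s_0$, and put $\varphi=b-|X-X_0|^4$. Then $v-\varphi$ has a strict local minimum at $X_0$.

At $X_0$ the level set of $\varphi$ has mean curvature $n>1=|D\varphi|$, so $\varphi$ is a subsolution nearby. This contradicts (A) on a small ball $B$ about $X_0$, applied to $v$ and $\varphi+\min_{\partial B}(v-\varphi)$. ∎

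**Lemma 3.** *For each $\delta>0$ there is $R_\delta>r_1$ such that, for all $i$,*

$$|\nu_i-Dr|\le\delta\quad\text{on }\{R_\delta\le r\le i-R_\delta\}.$$

*Proof.* Otherwise there are indices $i_k$ and points $p_k$, with $k\le r(p_k)\le i_k-k$, at which the inequality fails. We write the subscript $k$ in place of $i_k$.

Identify $(\mathbb R^{n+1},\bar g)$ with the half-space by an isometry that sends $p_k$ to $o=(0,1)$ and the origin to $(0,e^{r(p_k)})$. In these coordinates the domains $\Omega_k$ exhaust $\mathbb H^{n+1}$, the metrics converge to $\bar g$ in $C^2_{\rm loc}$, and $r-r(p_k)\to b$ in $C^1_{\rm loc}$. By Lemma 1, a subsequence of $v_k=u_k-u_k(p_k)$ converges locally uniformly to a Lipschitz function $v$ with $v(o)=0$ and $|v-nb|\le C$.

The usual calibration argument (cf. [HI1, §3]) shows that $v$ is a weak solution. Indeed, the fields $Y_k=Dv_k/H_k$ satisfy

$$|Y_k|\le1,\qquad\operatorname{div}Y_k=H_k\ge|Dv_k|,\qquad\operatorname{div}(e^{-v_k}Y_k)=e^{-v_k}\varepsilon_k^2/H_k\to0.$$

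Subsequential weak-$*$ limits $Y$ of $Y_k$ and $h$ of $H_k$ therefore satisfy $|Y|\le1$, $\operatorname{div}Y=h\ge|Dv|$ and $\operatorname{div}(e^{-v}Y)=0$. The last identity says that $h=\langle Y,Dv\rangle$, which is at most $|Dv|$. So $\operatorname{div}Y=\langle Y,Dv\rangle=|Dv|$, and (2) follows:

$$\int\big(|D(v+\zeta)|-|Dv|\big)\ge\int\langle Y,D\zeta\rangle=-\int\zeta|Dv|.$$

By Lemma 2, $v$ has the same sign as $b$. Hence the sets $F_k=\{v_k-\varepsilon_kz<0\}$ converge in $L^1_{\rm loc}$ to $\{b<0\}\times\mathbb R$. Their boundaries are smooth and contain $(o,0)$. They satisfy (5) by the divergence theorem, because their outer normals extend to the unit fields $\nu_k$ with $|\operatorname{div}\nu_k|\le\Lambda$.

By (C), $\nu_k(p_k)\to Db(o)$. Since also $Dr(p_k)\to Db(o)$, this contradicts the choice of $p_k$. ∎

## 5. The mean curvature is bounded below

**Lemma 4.** *There are $R,c>0$ such that, for all $i$, we have $H_i\ge c$ and $\partial_ru_i\ge c$ on $\{R\le r\le i-R\}$.*

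*Proof.* We drop the index from $H,\nu,U,\varepsilon$. Let $\nabla$, $\Delta$ and $A$ be the gradient, Laplacian and second fundamental form of the level sets $\Sigma$ of $U$. Put

$$\mathcal L=H^2\partial_t-\Delta,\qquad\text{where }\partial_t=H^{-1}D_\nu.$$

Let $\lambda\ge10$ be a constant to be chosen, and let $\delta=1/\lambda$. We work in the region given by Lemma 3. There $w=\langle Dr,\nu\rangle$ satisfies $|w-1|\le\delta$, and $|\nabla r|\le\delta$. Until $\lambda$ is chosen, $C$ depends only on $n$ and on bounds for $\operatorname{Ric}$, $D^2r$ and $D^3r$. In particular it does not depend on $\lambda$.

*Evolution equations.* The standard formulas

$$\partial_t\nu=H^{-2}\nabla H,\qquad\partial_tH=-\Delta(H^{-1})-\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)H^{-1}\tag{8}$$

give

$$-\mathcal L\log H=|\nabla\log H|^2+|A|^2+\operatorname{Ric}(\nu,\nu).\tag{9}$$

Write $S=D^2r$ and let $e_j$ be an orthonormal frame of $\Sigma$. Then $\nabla_jw=A(e_j,\nabla r)+S(e_j,\nu)$. Differentiating again, and using (8) and the Codazzi equation, we find

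$$\mathcal Lw=w|A|^2-2\langle A,S\rangle+2HS(\nu,\nu)-\sum_j(D_{e_j}S)(e_j,\nu)-\operatorname{Ric}(\nu,\nabla r).$$

Since $H\le\sqrt{n+1}\,|A|$, it follows that

$$|\nabla w|\le\delta|A|+C,\qquad\mathcal Lw\ge\tfrac9{10}|A|^2-C|A|-C.\tag{10}$$

For any ambient function $\phi$ we have $\mathcal L\phi=2HD_\nu\phi-\operatorname{tr}_\Sigma D^2\phi$. By (6), $S$ is asymptotic to an orthogonal projection of rank $n$. Its trace on any hyperplane is therefore at least $n-1-o(1)$. Taking $R_\delta$ large, we get

$$\mathcal Lr\le3H-\tfrac12.\tag{11}$$

*The cutoff.* We have $u_i=U+\varepsilon z$, with $\nabla U=0$, $\mathcal LU=H^2$ and $\mathcal Lz=-2\varepsilon$. Thus (7) gives

$$|\nabla u_i|\le\varepsilon\le H,\qquad|\mathcal Lu_i|=|H^2-2\varepsilon^2|\le H^2.$$

Fix $p\in\Omega_i$ and put $\eta=1-(u_i-u_i(p))^2$. Where $\eta>0$, we have $|\nabla\eta|\le2H$ and $\mathcal L\eta\le4H^2$. Hence

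$$|\nabla\log\eta|\le\frac{2H}\eta,\qquad\mathcal L\log\eta\le\frac{8H^2}{\eta^2}.\tag{12}$$

By Lemma 1, $|r-r(p)|\le d$ on $\{\eta\ge0\}$, with $d$ independent of $i$ and $p$. Put $R=R_\delta+d$ and assume that $R\le r(p)\le i-R$. Then $\{\eta\ge0\}\subset\Omega_i$ is a compact subset of the region in Lemma 3.

*The maximum principle.* The function

$$G=\log\eta-\log H-2w+\lambda r$$

is independent of $z$, so it attains its maximum over $\{\eta>0\}\times\mathbb R$ at some point $p_0$. There $\nabla G=0$ and $\mathcal LG\ge0$. The first condition, with (10), (12) and $\lambda|\nabla r|\le1$, gives

$$|\nabla\log H|^2\le\Big(\frac{2H}\eta+2\delta|A|+C\Big)^2\le\frac{12H^2}{\eta^2}+12\delta^2|A|^2+C.$$

The second condition, with (9)–(12), now gives

$$0\le\frac{20H^2}{\eta^2}+3\lambda H-\frac\lambda2+\Big[\big(1-\tfrac95+12\delta^2\big)|A|^2+C|A|+C\Big].$$

Since $\delta\le1/10$, the coefficient of $|A|^2$ is less than $-1/2$. So the bracket is at most a constant $C_0$ independent of $\lambda$. Choose $\lambda=\max(10,\,2C_0+2)$. As $\eta\le1$, we obtain at $p_0$

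$$1\le20\Big(\frac H\eta\Big)^2+3\lambda\frac H\eta,\qquad\text{and hence}\qquad\frac\eta H\le20+3\lambda.$$

Finally, $\eta(p)=1$ and $G(p)\le G(p_0)$ give

$$-\log H(p)\le\log(20+3\lambda)+4\delta+\lambda d.$$

This is the lower bound for $H$. The other bound follows because, for $R$ large,

$$\partial_ru_i=H\langle\nu,\partial_r\rangle\ge H(1-\delta|\partial_r|_g)\ge H/2.\qquad∎$$

## 6. Proof of the theorem

The flows are now uniformly parabolic, and it remains to apply interior estimates.

Fix $p$ with $r(p)>R$. Choose local coordinates $\theta$ on $\mathbb S^n$ and write $\xi=(\theta,z)$. By Lemmas 1 and 4, for large $i$ the level sets $\{U_i=t\}$ near $(p,0)$ are smooth graphs $r=f_i(\xi,t)$. The functions $f=f_i$ are defined on a fixed neighbourhood of $(\theta(p),0,u(p))$. They are uniformly Lipschitz in $(\xi,t)$, with $f_t\ge1/C$ and $c\le H\le\Lambda$.

We write $\partial$ for derivatives in $\xi$. All estimates below are interior and uniform in $i$.

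*Step 1.* For fixed $t$, the function $f$ solves the prescribed mean curvature equation

$$-a^{jk}(\xi,f,\partial f)\,\partial_{jk}f+a^0(\xi,f,\partial f)=H.\tag{13}$$

Its coefficients are smooth functions determined by $g$. It is uniformly elliptic, can be written in divergence form, and has bounded right side. The Hölder gradient estimate and the $L^q$ estimate [GT, Theorems 13.1 and 9.11] bound $f(\cdot,t)$ in $C^{1,\alpha}$, and then in $W^{2,q}$ for every $q<\infty$, uniformly in $t$.

*Step 2.* Let $\gamma$ be the induced metric of the graph. In the coordinates $(\xi,t)$, the second equation in (8) reads

$$H_t=\partial_j\big(H^{-2}\gamma^{jk}\partial_kH\big)+\beta^k\partial_kH+\psi,\qquad|\beta|^2+|\psi|\le C(1+|\partial^2f|^2).$$

The leading coefficients are bounded and uniformly elliptic. By Step 1, $\beta$ and $\psi$ are bounded in every $L^q$. The De Giorgi–Nash estimate [LSU, Chapter III, Theorem 10.1] therefore bounds a Hölder norm of $H$.

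*Step 3.* Schauder estimates for (13) now bound $f(\cdot,t)$ in $C^{2,\alpha}$ for some $\alpha>0$. Since $f$ is Lipschitz in $t$, interpolation bounds Hölder norms of $\partial f$ and $\partial^2f$ in $(\xi,t)$.

The flow equation is $f_t=W(\xi,f,\partial f)/H$, where $W=|D(r-f)|$ and $H$ is given by (13). Differentiating it in $\xi$ gives a linear, uniformly parabolic equation for $\partial f$ with Hölder coefficients, the leading ones being $WH^{-2}a^{jk}$. Repeated use of the parabolic Schauder estimates [LSU, Chapter IV] bounds all derivatives of $f$.

*Conclusion.* The function $t=u_i(\theta,r)$ is the inverse of $r=f_i(\theta,0,t)$, and $\partial_tf_i\ge1/C$. So all derivatives of $u_i$ are uniformly bounded near $p$, and $u_i\to u$ smoothly there. Thus on $\{r>R\}$ the function $u$ is smooth, satisfies $\partial_ru\ge c$, and solves (1) classically.

Choose $T_0>\max_{\{r_0\le r\le R+1\}}u$. For $t\ge T_0$, each radial ray meets $\{u=t\}$ exactly once, and transversally. Hence $\Sigma_t=\partial\{u<t\}=\{u=t\}$ is a smooth radial graph with mean curvature $|Du|>0$. The flow of $Du/|Du|^2$ parametrizes $\{\Sigma_t\}_{t\ge T_0}$ as a smooth solution of IMCF. ∎
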